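\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\medskip}
\def\S{\mathbb{S}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\title{Sharp complexity bounds for billiards with one-sided mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the complexity of rational billiards with one-sided mirrors and of interval translation mappings. On the attractor, and along each orbit, the complexity is always at most linear. On the whole interval it can have order $n^{d-1}$, where $d$ is the number of intervals, and this is optimal. For the square with one vertical mirror we give an exact formula for every position of the mirror.
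\end{abstract}
\maketitle

\section{Introduction}

Let $\Pi$ be the square $[0,1/2]^2$ and let $I$ be the segment from $(a,0)$ to $(a,b)$, where $0<a,b<1/2$. A billiard ball crosses $I$ when it comes from the left, and bounces off $I$ when it comes from the right. Mirrors of this kind go back to Boshernitzan and Kornfeld \cite{BK}. In a rational polygon they turn the billiard map in a fixed direction into an interval translation mapping (ITM). One of the problems raised in \cite{BK} is to determine the complexity of such maps.

Skripchenko and Troubetzkoy \cite{ST} identified the billiard in $\Pi$ with the double rotations of \cite{SIA}. They state affine formulas for the complexity when $a=1/4$ and for some other symmetric tables, a linear bound for rational $a$, and a cubic bound for general $a$. For arbitrary ITMs polynomial bounds are known \cite{BK,BH}; see \cite{ST2} for the complexity in all directions together. Linear complexity is known on the attractors of the three-interval family of Bruin and Troubetzkoy \cite{BT,CN}. As noted in \cite[Section 4.2]{LNSV}, no exact estimate was available even for double rotations of infinite type.

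Our main result is that every ITM with $d$ intervals has at most $(2d+1)^2n$ words of length $n$ on its attractor, and along any one orbit (Theorem \ref{linear}). No hypothesis is needed, so the result covers all rational tables with one-sided mirrors (Corollary \ref{billiard}). The bound is optimal up to an absolute factor (Proposition \ref{constant}). If all orbits are counted together, linearity fails. The elementary bound $O(n^{d-1})$ is attained for every $d\ge3$, and the complexity in $\Pi$ can be quadratic in a non-exceptional direction (Theorem \ref{degree}). For $\Pi$ we also obtain an exact formula for all $a$ and $b$, the exact slope in finite type, and superlinear growth whenever the attractor has measure zero (Theorem \ref{square}). This includes all rational $a$, and it corrects the formulas of \cite{ST} for $a=1/4$ (Corollary \ref{rational}).

The linear bound is proved by following the length of a cylinder as its word is extended to the left. The exact formula uses the dual paths familiar from coalescing random walks \cite{Ar}. The examples use the renormalization of Bruin and Troubetzkoy \cite{BT} and Bruin \cite{Br}, with a modification that avoids exceptional directions.

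\section{The results}

Let $J=[0,1)$ be partitioned into half-open intervals $J_1,\dots,J_d$, $d\ge2$. An \emph{ITM} is a map $T:J\to J$ with $Tx=x+\gamma_i$ on $J_i$. The $\gamma_i$ need not be distinct. Its \emph{attractor} is $\Omega=\bigcap_n T^nJ$, and $T$ is of \emph{finite type} if $\Omega=T^NJ$ for some $N$. The \emph{code} of $x$ is the sequence of indices of the intervals containing $x,Tx,T^2x,\dots$. We count the words of length $n$ in three ways: $p(n)$ counts those occurring in any code, $p^\infty(n)$ those occurring in the codes of points of $\Omega$, and $p_x(n)$ those occurring in the code of $x$. Lebesgue measure is denoted by $|\cdot|$.

\begin{theorem}\label{linear}
For every ITM with $d$ intervals, every $x\in J$ and every $n\ge1$,
$$p^\infty(n)\le(2d+1)^2n\qquad\text{and}\qquad p_x(n)\le(2d+1)^2n.$$
\end{theorem}

Consider a polygon $P$ with finitely many one-sided mirrors, where all angles between sides and mirrors are rational multiples of $\pi$. An orbit which avoids the vertices is coded by the sides and mirrors at which it is reflected.

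\begin{corollary}\label{billiard}
There is a constant $C(P)$ such that, for every direction, the bi-infinite orbits in that direction together contain at most $C(P)n$ words of length $n$. The same bound holds for any single forward orbit.
\end{corollary}

We now return to $\Pi$. Unfold it to $\mathbb R^2/\Z^2$ and take $\cos\theta>0$. The flow in direction $\theta$ jumps from $(1-a,y)$ to $(a,y)$ when $|y|\le b$. As in \cite{ST}, with a suitable origin the first return map to the circle $\S=\{x=a\}$ is the \emph{double rotation}
$$Ty=\begin{cases}y+\alpha \pmod 1,& y\in X_0=[0,c),\\ y+\beta \pmod 1,& y\in X_1=[c,1),\end{cases}$$
where $\alpha=(1-2a)\tan\theta$, $\beta=\tan\theta$, and $c=2b$ is the length of the unfolded mirror. Double rotations are always coded by the two arcs $X_0,X_1$. This coding is obtained by merging letters of an ITM with at most four intervals, so $p^\infty(n)\le81n$ for all $a,b,\theta$.

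The direction $\theta$ is \emph{exceptional} if some orbit in this direction goes from an end point of $I$ to an end point of $I$. For non-exceptional $\theta$,
\begin{equation}\label{N}
\text{the forward orbits of }\alpha,\ \beta,\ c+\alpha,\ c+\beta\text{ avoid }\{0,c\}.
\end{equation}
Let $R_k(y)=\#\{0\le j<k: T^jy\in X_0\}$. This is the number of reflections in $I$ during $k$ returns.

\begin{theorem}\label{square}
Let $T$ be the double rotation associated with $(a,b,\theta)$.

\noindent 1) If $\theta$ is non-exceptional, then for all sufficiently large $n$
$$p(n)=2n+\sum_{k=0}^{n-1}\big(R_k(\alpha)-R_k(\beta)+R_k(c+\alpha)-R_k(c+\beta)\big).$$
2) If moreover $T$ is of finite type, then
$$\lim_{n\to\infty}\frac{p(n)}n=\frac{\kappa}{|\Omega|},\qquad\text{where }\kappa=\#(\{0,c\}\cap\Omega)\in\{1,2\}.$$
3) For any $\theta$, if $|\Omega|=0$ then $p(n)/n\to\infty$.
\end{theorem}

Almost every double rotation is of finite type \cite{SIA,BC}. Double rotations with $|\Omega|=0$ are given in \cite{BT}.

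\begin{corollary}\label{rational}
Suppose that $2a$ is rational with denominator $Q$ and that $\theta$ is non-exceptional. Then $T$ is of finite type and $\lim p(n)/n=\kappa/|\Omega|\le2Q$. If $a=1/4$, then $|\Omega|=\frac12(1+|\Omega\cap X_0|)$ and $0<|\Omega\cap X_0|\le2b$.
\end{corollary}

\noindent{\bf Remark.} For $a=1/4$ and $b<1/6$ the slope therefore lies in $(3/2,2)\cup(3,4)$. So the formulas with slopes $1,2,3$ in \cite[Theorem 4]{ST} (arXiv numbering) do not hold for the coding defined there. None of our proofs uses them.

\medskip
The next theorem gives the largest possible growth of $p(n)$. Its upper bounds are elementary counts; the new part is that they are attained.

\begin{theorem}\label{degree}
1) Every ITM with $d$ intervals satisfies $p(n)=O(n^{d-1})$. For each $d\ge3$ there are an ITM with $d$ intervals and $\delta>0$ such that $p(n)\ge\delta n^{d-1}$ for all $n$.

\noindent 2) Every double rotation satisfies $p(n)\le n(n+1)$. There are $a,b$, a non-exceptional $\theta$ and $\delta>0$ such that $p(n)\ge\delta n^2$ for all $n$.
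\end{theorem}

Finally, the constant in Theorem \ref{linear} has the right order in $d$.

\begin{proposition}\label{constant}
For all $r\ge2$ and $N$ there is an ITM with $d=2r+1$ intervals such that $p^\infty(n)\ge r^2(n-1)$ for $1\le n\le N$.
\end{proposition}

We do not settle the converse of part 3) of Theorem \ref{square} in infinite type.

\medskip
\noindent{\bf Question:} Does every double rotation with $|\Omega|>0$ satisfy $\liminf p(n)/n<\infty$?

\section{Critical words}

In this section $T$ is any ITM with $d$ intervals. For a word $w$ with $|w|$ letters, the \emph{cylinder} $[w]$ is the set of points whose code begins with $w$. The word is \emph{admissible} if $[w]\ne\emptyset$. In that case $[w]$ is a half-open interval on which $T,\dots,T^{|w|}$ are translations. Let $\ell(w)$ be its length, with $\ell=1$ for the empty word. Two cylinders which meet are nested. We will also use the following fact repeatedly.
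\begin{itemize}
\item[$(*)$] If $u$ occurs at position $k$ in an admissible word $z$, then $T^k$ translates $[z]$ into $[u]$. Hence $\ell(z)\le\ell(u)$, and in case of equality $T^k[z]=[u]$.
\end{itemize}

Let $\Sigma$ be the set of infinite sequences all of whose prefixes are admissible. It is invariant under the shift $\sigma$. For each $i$, take the code of the left end point of $J_i$, and the limit of the codes of points increasing to its right end point. These $2d$ elements of $\Sigma$ are the \emph{singular sequences}.

An admissible word $iu$, where $i$ is a letter, is \emph{critical} if $\ell(iu)<\ell(u)$.

\begin{lemma}\label{critical}
Every critical word is a prefix of a singular sequence.
\end{lemma}

\begin{proof}
We have $[iu]=J_i\cap([u]-\gamma_i)$. If this interval is shorter than $[u]$, then it has the same left end point or the same right end point as $J_i$.
\end{proof}

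The \emph{core} of a nonempty admissible word $w$ is its shortest suffix $u$ with $\ell(u)=\ell(w)$. A core is critical. By Lemma \ref{critical} there are at most $2d$ critical words of each length, so
\begin{equation}\label{cores}
\text{the admissible words of length $n$ have at most $2dn$ different cores.}
\end{equation}

Let $\eta\in\Sigma$. A position $m\ge n$ is \emph{exposed} if the word $w=\eta_{m-n}\cdots\eta_{m-1}$ satisfies $\ell(w)=\ell(\eta_0\cdots\eta_{m-1})$. We then also say that $w$ is exposed in $\eta$.

\begin{proposition}\label{exposed}
At most $(2d+1)n$ words of length $n$ are exposed in a given $\eta\in\Sigma$.
\end{proposition}

\begin{proof}
Suppose that the words at two exposed positions $m<m'$ have the same core $u$. Put $z=\eta_0\cdots\eta_{m'-1}$ and $q=m'-m$. Then $\ell(z)=\ell(u)$, and $(*)$ gives
$$T^{m-|u|}[z]=[u]=T^{m'-|u|}[z].$$
Thus $T^q$ translates $[u]$ onto itself, so it is the identity on $[u]$. Every prefix of $\eta$ begins the code of some point. It follows that $\eta$ has period $q$ from the index $m-|u|$ on.

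If $\eta$ is not eventually periodic, this shows that distinct exposed positions have distinct cores, and \eqref{cores} finishes the proof. Otherwise let $m_0$ be the least index from which $\eta$ is periodic. In the situation above $m_0<m$. Moreover $\sigma^{m_0}\eta$ has period $q$, since it is periodic and has a tail with period $q$. Hence the words at $m$ and $m'$ coincide if $m\ge m_0+n$. Discard the $n-1$ positions strictly between $m_0$ and $m_0+n$. At the remaining exposed positions the core determines the word, and we again apply \eqref{cores}.
\end{proof}

\section{The proofs}

\begin{proofof}{Theorem \ref{linear}}
Call an admissible word $w$ of length $n$ \emph{shrinkable} if it is a suffix of an admissible word $z$ with $\ell(z)<\ell(w)$. Take a shortest such $z$ and write $z=iz'$. Then $w$ is a suffix of $z'$ and $\ell(z')=\ell(w)$. So $z$ is critical, and it is a prefix of a singular sequence $\xi$. Therefore $w$ is exposed in $\sigma\xi$. By Proposition \ref{exposed} there are at most $2d(2d+1)n$ shrinkable words of length $n$.

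A word which occurs in the code of $x$ and is not shrinkable is exposed in that code. There are at most $(2d+1)n$ of these, which proves the bound for $p_x(n)$.

Now suppose that $w$ occurs in the code of a point of $\Omega$ and is not shrinkable. Then $[w]$ meets $\Omega$, so $w$ is a suffix of an admissible word $z$ with $|z|-n>1/\ell(w)$. All suffixes of $z$ with at least $n$ letters have cylinders of length $\ell(w)$. Two of these cylinders meet, hence are nested, hence are equal. By $(*)$ a positive power of $T$ translates this cylinder onto itself, so its points are periodic. Since $[w]$ is a forward image of it, the points of $[w]$ are periodic too.

If $u$ is the core of $w$, then $T^{n-|u|}[w]=[u]$. As $T$ is injective on the set of periodic points, there is at most one such word $w$ with a given core. By \eqref{cores},
$$p^\infty(n)\le 2d(2d+1)n+2dn\le(2d+1)^2n.$$
\end{proofof}

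\begin{proofof}{Corollary \ref{billiard}}
We recall the reduction of \cite{BK}. Let $\Gamma$ be the finite group generated by the linear parts of the reflections. For each $g\in\Gamma$ and each side or reflecting face, take the segment of vectors of direction $g\theta$ leaving it. Measure this segment perpendicularly to $g\theta$, and orient it according to $\det g$. When the segments are placed end to end, the map from one reflection to the next is a piecewise translation.

Cut the segments at the vectors whose next flight meets a vertex, that is, a corner, an end point of a mirror or a crossing of mirrors. Each vertex gives at most one cut in each segment. We obtain an ITM whose number of intervals is bounded in terms of $P$ alone. The billiard code is obtained by merging letters, and bi-infinite orbits lie in the attractor. Now apply Theorem \ref{linear}.
\end{proofof}

For a double rotation put $\rho_k(y)=\#T^{-k}(y)$ and $C_n=\bigcup_{k<n}T^{-k}\{0,c\}$. A point $x\in T^{-k}(y)$ is determined by the integer $R_k(x)$, because
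\begin{equation}\label{preimage}
y=x+R_k(x)\alpha+(k-R_k(x))\beta.
\end{equation}

\begin{lemma}\label{basic}
A double rotation satisfying \eqref{N} has no periodic points. If a double rotation has no periodic points, then
\begin{enumerate}
\item $p(n)=\#C_n$ for all sufficiently large $n$;
\item every orbit accumulates at $0$ or at $c$;
\item $0$ or $c$ has an infinite backward orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Slide a periodic orbit to the left until one of its points reaches $0$ or $c$. It remains a periodic orbit, which contradicts \eqref{N}.

(1) Let $X_i$ be an arc of length at most $1/2$. If $w$ contains the letter $i$, then $[w]$ is the intersection of a translate $A$ of $X_i$ with other translates of $X_i$ and with complements of such translates. Each of these meets $A$ in an initial or a final segment, so $[w]$ is an arc. Long admissible words must contain $i$. Indeed, if the angle used on the other arc is irrational, then $X_i$ is reached in bounded time; if it is rational, then a long stay in the other arc gives a periodic point. So for large $n$ the cylinders of length $n$ are arcs, and their left end points are exactly the points of $C_n$.

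(2) Suppose that the orbit of $x$ stays at distance at least $\eta>0$ from $\{0,c\}$. Choose $i<j$ with $T^jx=T^ix+\tau$ and $|\tau|<\eta$; here $\tau\ne0$. These two points have the same code. Hence all the points $T^ix+l\tau$, $l\ge0$, lie on the orbit. One of them is closer than $\eta$ to $0$, a contradiction.

(3) Otherwise $C=\bigcup_nC_n$ is finite by K\"onig's lemma. Then $T$ translates each component of $\S\setminus C$ into a component, which produces periodic points.
\end{proof}

\begin{proofof}{Theorem \ref{square}}
1) Fix $y$ and put $z_{k,i}=y-i\alpha-(k-i)\beta$ for $k\ge0$ and $i\in\Z$. Then
$$Tz_{k+1,i}=z_{k,f_k(i)},\qquad\text{where } f_k(i)=i-\mathbf 1_{X_0}(z_{k+1,i}).$$
Let $F_k=f_0\circ\dots\circ f_{k-1}$, so that $F_k(i)=i-R_k(z_{k,i})$. By \eqref{preimage}, the map $i\mapsto z_{k,i}$ is a bijection from $F_k^{-1}(0)$ to $T^{-k}(y)$.

The preimage under $f_k$ of the half-line $\{i\ge m\}$ is $\{i\ge m+\mathbf 1_{X_0}(z_{k+1,m})\}$. Thus $F_k^{-1}\{i\ge m_0\}=\{i\ge m_k\}$, where
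$$m_{k+1}=m_k+\mathbf 1_{X_0}(z_{k+1,m_k}).$$
Put $x_k=c-z_{k+1,m_k}$. If $x_k\in(0,c]$, then $m_{k+1}=m_k+1$ and $x_{k+1}=x_k+\alpha$. Otherwise $m_{k+1}=m_k$ and $x_{k+1}=x_k+\beta$. So, as long as it avoids $\{0,c\}$, the sequence $(x_k)$ is a forward orbit of $T$ and $m_k=m_0+R_k(x_0)$.

We have $x_0=c-y+\alpha$ for $m_0=1$, and $x_0=c-y+\beta$ for $m_0=0$. The set $F_k^{-1}(0)$ is the difference of the two corresponding half-lines. Taking $y=0$ and $y=c$ and using \eqref{N}, we get
$$\rho_k(0)=1+R_k(c+\alpha)-R_k(c+\beta),\qquad \rho_k(c)=1+R_k(\alpha)-R_k(\beta).$$
By \eqref{N} the sets $T^{-k}(0)$ and $T^{-k}(c)$, $k\ge0$, are pairwise disjoint. Lemma \ref{basic} now gives, for large $n$,
\begin{equation}\label{sum}
p(n)=\sum_{k<n}\big(\rho_k(0)+\rho_k(c)\big),
\end{equation}
which is the required formula.

\medskip
2) Let $\Omega=T^N\S$. This is a finite union of half-open arcs, and $S=T|_\Omega$ maps it onto itself. Comparing lengths, $S$ is bijective, so it is an interval exchange. We use two classical results. An interval exchange without periodic points splits into finitely many minimal components, each a finite union of intervals \cite[Section 14.5]{KH}. A minimal subshift whose complexity $\tilde p$ satisfies $\limsup\tilde p(n)/n<3$ is uniquely ergodic \cite{Bo}, \cite[Theorem 7.3.3]{FM}.

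Each minimal component contains $0$ or $c$ in its interior. Otherwise $S$ would permute its longest arcs and would have periodic points. In particular $\kappa\ge1$. Let $h(x)$ be the component containing $T^Nx$. This is a $T$-invariant step function on $\S$. If $h$ jumps at $x\notin\{0,c\}$, then it jumps at $Tx$. There are finitely many jumps and no periodic points, so a nonconstant $h$ must jump at $0$ or $c$. But with two components both of these points would be interior to components, where $h$ does not jump. Hence $S$ is minimal.

Code $S$ by the maximal arcs of $\Omega\cap X_0$ and $\Omega\cap X_1$. The coding is injective, since there are no periodic points. The left end point of a cylinder of length $n$ is either a left end point of $\Omega$, or one of the at most $2n$ points $S^{-k}(0)$, $S^{-k}(c)$ with $k<n$. So $S$ is uniquely ergodic, and the Birkhoff averages of step functions under $S^{-1}$ converge everywhere to their means over $\Omega$.

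For $k\ge N$ we have $\rho_k(y)=0$ if $y\notin\Omega$, and $\rho_k(y)=\rho_N(S^{-(k-N)}y)$ if $y\in\Omega$. The step function $\rho_N$ is supported on $\Omega$ and has integral $1$, so its mean is $1/|\Omega|$. The claim follows from \eqref{sum}.

\medskip
3) Periodic points come in arcs contained in $\Omega$. As $|\Omega|=0$, there are none, and Lemma \ref{basic} applies. Suppose that $p(n)\le Mn$ for infinitely many $n$. Replacing each such $n$ by a suitable integer in $[n/2,n)$, we find a sequence $n\to\infty$ along which
$$\#C_n\le2Mn\qquad\text{and}\qquad\#C_{n+1}-\#C_n\le3M.$$
By Lemma \ref{basic}(3), $C_n$ contains $n$ distinct points of $\Omega$. Let $\nu_n$ be the uniform probability on $C_n$. Passing to a subsequence, assume that $\nu_n\to\nu$ weakly.

For $x\notin\{0,c\}$ we have $x\in C_{n+1}$ if and only if $Tx\in C_n$. Hence $\nu_n(A)-\nu_n(TA)\to0$ for every arc $A$ contained in $X_0$ or in $X_1$. Fix $x$ and $K$. Since there are no periodic points, for small $\eta$ each of the arcs $(x-\eta,x)$ and $[x,x+\eta)$ has $K$ disjoint consecutive iterates, each lying in $X_0$ or in $X_1$. Thus $\nu(\{x\})\le2/K$, and $\nu$ has no atoms. Consequently $\nu(TA)=\nu(A)$ for the arcs $A$ above, and
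$$\nu(T^k\S)\ge1/(2M)\qquad\text{for all }k.$$

The function $\varphi(x)=\nu([0,x])-x$ is continuous on $\S$. The difference $\varphi\circ T-\varphi$ equals a constant $u$ on $X_0$ and a constant $v$ on $X_1$. Therefore
$$\big|uR_k(x)+v(k-R_k(x))\big|\le2\|\varphi\|_\infty\qquad\text{for all }k,x.$$
If $u\ne v$, then the number of values taken by $R_k$ is at most a constant $B$ independent of $k$. By \eqref{preimage} we have $\rho_k\le B$, so $|T^k\S|\ge1/B$.

If $u=v$, then $u=v=0$ and $\varphi$ is invariant. By Lemma \ref{basic}(2) it takes only the values $\varphi(0)$ and $\varphi(c)$, so it is constant. Then $\nu$ is Lebesgue measure and $|T^k\S|\ge1/(2M)$. In both cases $|\Omega|=\lim|T^k\S|>0$, a contradiction.
\end{proofof}

\begin{proofof}{Corollary \ref{rational}}
Write $1-2a=Q'/Q$ and $\omega=(\tan\theta)/Q$. Then $\alpha=Q'\omega$ and $\beta=Q\omega$, with $0<Q'<Q$. Since there are no periodic points, $\omega$ is irrational. Given $x$, label the point $x+j\omega$ by the integer $j$. The map $T$ increases labels by $Q'$ or $Q$. So every orbit starting at a negative label passes through the \emph{window} $\{0,\dots,Q-1\}$.

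Call two points of the window equivalent if their forward orbits have a common point. Choose $x_0$ for which the number of classes is minimal. Choose $L\ge Q$ such that any two equivalent points have a common orbit point with label less than $L$. By right continuity these coincidences persist for $x$ in an arc $U=[x_0,x_0+\eta)$. By minimality no new equivalences appear there. Thus for $x\in U$, two orbits through the window which meet do so at a label less than $L$.

Suppose that $y\ne z$ lie in $T^N\S$ and $Ty=Tz$. The rotation by $\omega$ visits $U$ with bounded gaps. So if $N$ is large enough, independently of $y$ and $z$, there is $x\in U$ for which $y$ and $z$ have labels at least $L$ and lie on orbits starting at negative labels. These two orbits meet, so they have met before reaching $y$ and $z$. Then $y$ and $z$ lie on one orbit, along which labels increase strictly. This contradicts $Ty=Tz$.

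Hence $T$ is injective on $T^N\S$. The sets $T^{N+1}\S\subset T^N\S$ are finite unions of half-open arcs and have the same measure, so they are equal, and $T$ is of finite type. Every window meets $\Omega$, so $|\Omega|\ge1/Q$. Now apply part 2) of Theorem \ref{square}.

For $a=1/4$ the steps are $1$ and $2$. Suppose that the labels contain two disjoint bi-infinite $T$-orbits. Neither can make a step of size $1$, because the other could not jump over it. Then the two orbits fill $x+\Z\omega$ and avoid $X_0$, which is impossible. So $\Omega$ meets $x+\Z\omega$ in a single $T$-orbit, and the labels outside $\Omega$ are those which this orbit skips. Thus $\S\setminus\Omega=(\Omega\cap X_1)+\omega$, which gives the formula for $|\Omega|$. Finally $\Omega\cap X_0$ contains an arc, since otherwise $\Omega\subset X_1$ would be invariant under the irrational rotation by $2\omega$.
\end{proofof}

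We now construct the maps used in the two remaining proofs. Fix $r\ge2$ and $\eps\in\{0,1\}$. Put $\eps_j=\eps$ if $r$ divides $j$, and $\eps_j=0$ otherwise. Given increasing integers $k_0,k_1,\dots$, set $G_0=H_1=\dots=H_r=1$ and
$$G_{j+1}=G_j+k_jH_{j+1},\qquad H_{j+r+1}=G_{j+1}+H_{j+1}+\eps_jH_{j+r}\qquad(j\ge0).$$
Since $H_{j+r}$ depends only on $k_0,\dots,k_{j-1}$, we may require $k_j\ge2^{j+3}H_{j+r}$. Using $G_j\le H_{j+r}$, we see by induction that $(H_i)$ is nondecreasing and that
\begin{equation}\label{H}
8H_{j+r}\le k_jH_{j+1}\le H_{j+r+1}\le(1+2^{-j-1})k_jH_{j+1}.
\end{equation}

\begin{lemma}\label{parameters}
There are positive numbers $c_0=1,c_1,c_2,\dots$ and $\lambda_1,\lambda_2,\dots$ such that, with $s_i=c_i-\lambda_i$, for all $j\ge0$ and $i\ge1$
\begin{gather}
c_j-c_{j+1}=k_j\lambda_{j+1}+c_{j+r}-c_{j+r+1},\qquad s_{j+1}=\eps_j\lambda_{j+r}+s_{j+r+1},\label{rec}\\
c_j\ge(1+k_j/2)c_{j+1},\qquad 0\le s_i\le2c_{i+1}\le c_i/2,\label{size}
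\end{gather}
and $s_i=0$ whenever $\eps_{i-1}=0$.
\end{lemma}

\begin{proof}
Start with $c_N=\lambda_N=1$ and $c_i=\lambda_i=0$ for $i>N$. Use \eqref{rec} to define $c_j$, then $s_j$ and $\lambda_j$, for decreasing $j$. Inductively $c_{j+1}/2\le\lambda_{j+1}\le c_{j+1}$, so
$$(1+k_j/2)c_{j+1}\le c_j\le(k_j+2)c_{j+1}.$$
As $k_j\ge8$, this gives $s_j\le c_{j+1}+s_{j+r}\le2c_{j+1}\le c_j/2$. The last assertion also follows by induction. Normalize so that $c_0=1$, and let $N\to\infty$ along a subsequence. The bounds on the ratios keep all limits positive.
\end{proof}

For $j\ge0$ define a map $T_j$ of $[0,c_j)$ by
$$T_jx=\begin{cases}x-\lambda_i,& x\in[c_i,c_{i-1}),\quad j<i\le j+r,\\ x+c_j-c_{j+r},& x\in[0,c_{j+r}).\end{cases}$$
We call these branch $i$ and the \emph{bottom branch}. Let $T=T_0$. It is an ITM with $r+1$ intervals and discontinuities $D=\{c_1,\dots,c_r\}$. For $\eps=0$ it belongs, up to a reflection, to the family of \cite{Br}, and the next lemma is the renormalization of \cite{BT,Br}.

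\begin{lemma}\label{induce}
Branch $i$ equals $T^{H_i}$, and the bottom branch of $T_j$ equals $T^{G_j}$. The orbit of $c_i$ reaches $D$ in fewer than $H_i$ steps. If $\eps=0$, then $T_j$ is the first return map of $T$ to $[0,c_j)$, and the exponents above are the return times.
\end{lemma}

\begin{proof}
We express $T_{j+1}$ through $T_j$. They agree on $[c_{j+r},c_{j+1})$. Let $x<c_{j+r}$ and $x'=x+c_{j+1}-c_{j+r+1}$. By \eqref{rec}, $T_jx=x'+k_j\lambda_{j+1}$. By \eqref{size}, $x'+\lambda_{j+1}\ge c_{j+1}$. So branch $j+1$ applies $k_j$ times and leads to $x'$.

If $x<c_{j+r+1}$, then $x'=T_{j+1}x$, and the time used is $G_{j+1}$. Otherwise $x'\ge c_{j+1}$, and one more application of branch $j+1$ gives
$$x+s_{j+1}-c_{j+r+1}=x-\lambda_{j+r+1}+\eps_j\lambda_{j+r}.$$
If $\eps_j=0$, this is $T_{j+1}x$. If $\eps_j=1$, then $\lambda_{j+r}=c_{j+r}$, so the point lies in $[c_{j+r},2c_{j+r})\subset[c_{j+r},c_{j+r-1})$, and branch $j+r$ takes it to $T_{j+1}x$. In both cases the time used is $H_{j+r+1}$. For $\eps=0$ all intermediate points lie in $[c_{j+1},c_j)$, which proves the last assertion.

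Finally, $x=c_{j+r+1}$ reaches $x'=c_{j+1}$ in $G_{j+1}$ steps, and $G_{j+1}+H_{j+1}\le H_{j+r+1}$. The second assertion follows by induction.
\end{proof}

\begin{proofof}{Theorem \ref{degree}}
1) The left end points of the cylinders of length $n$ are the points which reach a left end point of some $J_i$ in fewer than $n$ steps. Each has the form $y-\sum n_i\gamma_i$, where $y$ is one of these $d$ end points and $0\le n_i<n$. If all $\gamma_i$ vanish, then $p(n)=d$. Otherwise say $\gamma_1\ne0$. Once $y,n_2,\dots,n_d$ are fixed, at most $1+1/|\gamma_1|$ values of $n_1$ give a point of $J$. So $p(n)=O(n^{d-1})$.

For the lower bound take the map $T$ above, with $r=d-1$ and either value of $\eps$. Given a real number $N\ge1$, choose $m\ge r$ with $H_m\le N<H_{m+1}$. For integers $e_1,\dots,e_m$ with $4\le e_i\le k_{i-1}$ put
$$y_{m+1}=c_m,\qquad y_i=y_{i+1}+e_i\lambda_i\quad(i=m,\dots,1).$$
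We claim that $y_i\in[c_i,c_{i-1})$ and $T^{e_iH_i}y_i=y_{i+1}$. We have $c_i+k_{i-1}\lambda_i<c_{i-1}$ by \eqref{rec}, which gives the claim for $i=m$. For $i<m$, induction and \eqref{size} give
$$s_i\le2c_{i+1}\le4\lambda_{i+1}\le y_{i+1}<c_i.$$
So the points $y_{i+1}+e\lambda_i$, $1\le e\le e_i$, lie in $[c_i,c_{i-1})$, and Lemma \ref{induce} proves the claim. Since $[s_i,c_i)$ has length $\lambda_i$, the point $y_i$ determines $e_i$ and $y_{i+1}$. Thus different choices of the $e_i$ give different points $y_1$.

For $i\le m-r$ allow all $k_{i-1}-3$ values of $e_i$. For the last $r$ indices require $e_i\le4+N/(4H_i)$. This leaves at least $N/(4H_i)$ values, and all of them are at most $k_{i-1}$, because $N<H_{i+r}\le2k_{i-1}H_i$. By \eqref{H} and Lemma \ref{induce}, each resulting point $y_1$ reaches $D$ in fewer than
$$H_m+\sum_{i=1}^me_iH_i\le H_m+\sum_{i=1}^{m-r}H_{i+r}+5rN\le(5r+3)N$$
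steps. Telescoping and \eqref{H} give
$$\prod_{i=m-r+1}^mH_i=\prod_{i=1}^{m-r}\frac{H_{i+r}}{H_i}\le\prod_{i=1}^{m-r}(1+2^{-i})k_{i-1}.$$
Hence the number of these points is at least
$$\prod_{i=1}^{m-r}(k_{i-1}-3)\prod_{i=m-r+1}^m\frac N{4H_i}\ \ge\ \frac{N^r}{4^r}\prod_{i=1}^\infty\frac{1-3/k_{i-1}}{1+2^{-i}}.$$
The infinite product is positive, since $k_j\ge2^{j+3}$. Taking $N=n/(5r+3)$ gives $p(n)\ge\delta n^r$ for $n\ge5r+3$, and hence for all $n$ after decreasing $\delta$.

\medskip
2) By \eqref{preimage} we have $\rho_k\le k+1$, so $p(n)\le\#C_n\le n(n+1)$.

For the example take $r=2$ and $\eps=1$. Then $\lambda_i=c_i$ for even $i$, and $T$ is the double rotation with $\alpha=-\lambda_2$, $\beta=-\lambda_1$ and $c=c_1$. It arises from the billiard with
$$\tan\theta=2-\lambda_1,\qquad 1-2a=\frac{1-\lambda_2}{2-\lambda_1},\qquad b=\frac{c_1}2.$$

We claim that $1,\alpha,\beta,c$ are linearly independent over $\mathbb Q$ if the $k_j$ grow fast enough. For even $j$ let $v_j=(c_j,c_{j+1},c_{j+2},s_{j+3})$, a vector with positive entries. Since $\lambda_1=c_1-c_2-s_3$, it suffices to prove that the entries of $v_0$ are independent. The relations \eqref{rec} give
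\begin{align*}
c_j-c_{j+1}&=k_j(c_{j+1}-c_{j+2}-s_{j+3})+c_{j+2}-c_{j+3},\\
c_{j+1}-c_{j+2}&=k_{j+1}c_{j+2}+c_{j+3}-c_{j+4},\\
s_{j+3}&=c_{j+4}+s_{j+5}.
\end{align*}
They can be solved over $\Z$ in both directions. So $v_j=M_jv_{j+2}$, where $M_j\in GL_4(\Z)$ depends only on $k_j$ and $k_{j+1}$. A nonzero integer relation $q\cdot v_0=0$ therefore gives a nonzero integer relation $q'\cdot v_j=0$ with $\|q'\|_\infty\le B_j\|q\|_\infty$, where $B_j$ depends only on $k_0,\dots,k_{j-1}$. Require in addition that $k_j\ge jB_j$ for even $j$. By \eqref{size}, each entry of $v_j$ is at least $k_j/2$ times the next. For $j>6\|q\|_\infty$ the first nonzero term of $q'\cdot v_j$ then dominates the others. This proves the claim.

An orbit joining end points of $I$ covers a horizontal distance $i(1-2a)+2aj$, with integers $i,j\ge0$ not both zero. Its unfolded vertical displacement would give $i\alpha+j(\beta-\alpha)\in\Z+b\Z$, which the claim excludes. So $\theta$ is non-exceptional.

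Since $Tc_2=0$, every point reaching $D$ in fewer than $n$ steps lies in $C_{n+1}$. The count in part 1) and Lemma \ref{basic} now give the quadratic lower bound.
\end{proofof}

\begin{proofof}{Proposition \ref{constant}}
Take $\eps=0$, and choose $m>r$ with $G_m\ge N$ and $H_{m+1}\ge N$. Subdivide $[0,c_r)$ at the points $c_m,c_{m+r},\dots,c_{m+(r-1)r}$, without changing the map. There are now $2r+1$ intervals. Call the $r$ intervals inside $[0,c_m)$, and their letters, \emph{marked}. By Lemma \ref{induce}, a word of length at most $N$ contains at most one marked letter.

Since $T^{H_i}c_i=0$ for all $i$, the orbit of $0$ lies in $\Omega$. At time $G_j$ it is at $c_j-c_{j+r}\in[c_{j+1},c_j)$. The proof of Lemma \ref{induce} shows that the bottom branch of $T_j$, $j\ge1$, ends with branch $j$, and that branch $j$ ends with branch $j-r$ when $j>r$. So at time $G_j-1$ the orbit is in $[c_i,c_{i-1})$, where $1\le i\le r$ and $i\equiv j\pmod r$.

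Letting $j=m,\dots,m+r^2-1$, we find $r^2$ different two-letter words ending in a marked letter. Each can be placed in $n-1$ positions within a word of length $n\le N$ of the code of $0$. Each resulting word has exactly one marked letter, so they are all different.
\end{proofof}

\end{document}
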